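\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zt}{\mathbb{Z}_{(3)}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Chern classes and eigenvalue clusters\\ of Zoll spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the manifold of geodesics of a Zoll sphere of dimension $n\geq 4$ with the complex quadric. In every dimension, and with no curvature assumption, we prove that the odd components of its Chern character below the top degree are those of the quadric. The proof uses $3$-adic congruences between Euler classes in the free loop space. It follows that the sizes of the high eigenvalue clusters of the Laplacian determine all the rational Chern classes. If the metric has a nonzero Killing field, then the cluster sizes and all the rational Chern classes are those of the round sphere. For a general metric we do not compute the even components, but we reduce them to the negative bundle of the prime geodesics.
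\end{abstract}

\maketitle

\section{Introduction}
By results of Duistermaat-Guillemin~\cite{DG}, Weinstein~\cite{We2} and Colin de Verdi\`ere~\cite{CdV}, the eigenvalues of the Laplacian on a Zoll manifold gather in clusters, and the trace of the spectral projection onto the $k$'th cluster is a polynomial in $k$ for $k$ large. Boutet de Monvel-Guillemin~\cite{BG} identified this polynomial with a Riemann-Roch number of the manifold $G$ of oriented geodesics. For the round sphere $S^n$ the manifold $G$ is the complex quadric of dimension $m=n-1$. One is thus led to ask whether, for an arbitrary Zoll metric on a sphere, $G$ has the Chern classes of the quadric and the clusters have the round sizes.

The leading coefficient of the polynomial was found by Weinstein~\cite{We1} for $n$ even and by Yang~\cite{Ya} for $n$ odd: a Zoll sphere has the round volume. The class $c_1(G)$ is given by the Morse index, and $c_m(G)$ is the Euler class (see~\cite{Be} and~\cite{Au}, and see~\cite{COS} for recent work on the topology of Zoll manifolds). We know of no general result in the literature on the intermediate Chern classes. They pull back to torsion classes on the unit tangent bundle, so they cannot be read off from the tangent bundle of the sphere.

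In this paper we compute half of them, for all Zoll spheres of dimension $n\geq4$. If $\omega$ is the Euler class of the geodesic fibration, we prove that
\[
 \ch_k(G)=\frac{n+1-2^k}{k!}\,\omega^k \qquad \text{for all odd $k<m$},
\]
which is the formula for the quadric (Theorem~\ref{thm:odd}).

These are precisely the components that the Riemann-Roch formula does not contain. As a result, the sizes of the high clusters determine all the rational Chern classes of $G$, and hence its complex cobordism class (Theorem~\ref{thm:hear}). In particular the two questions above are equivalent, and each is equivalent to a condition on the negative bundle of the prime geodesics (Theorem~\ref{thm:equiv}). Using a vanishing theorem of Hattori~\cite{Ha}, we then answer both questions affirmatively, in all dimensions, for Zoll spheres with a nonzero Killing field (Theorem~\ref{thm:Killing}).

We stress that this falls short of a complete answer. For a metric without continuous symmetry we do not prove that the even components of the Chern character are standard, and so we do not prove that the clusters have the round sizes.

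The proof of Theorem~\ref{thm:odd} takes place in the equivariant Morse theory of the free loop space, as developed by Hingston~\cite{Hi} and applied by Radeschi-Wilking~\cite{RW} to the Berger conjecture. We work with integer coefficients. By counting orders of finite groups we show that, up to sign and torsion, the Thom class of the $q$-fold geodesics, multiplied by the generator of $H^2(BS^1)$, does not depend on the metric (Lemma~\ref{lem:lambda}). We then compare the Thom classes for $q=3^r$ and $q=3^{r-1}$ by means of the third iterate map. This determines a certain Euler class modulo $q^m/9$ (Proposition~\ref{prop:congruence}), and letting $r\to\infty$ turns the congruences into equalities.

Several ingredients come from elsewhere. The twisted index forms are those of Bott~\cite{Bo}, and our bound on torsion rests on the splitting of Carlsson-Cohen~\cite{CC}. Iterate maps, together with the circle action precomposed with a finite covering, are also used in~\cite{CG}. The principle that a Frobenius map detects the odd Chern character, through a $p$-adic Gamma class, appears for quantum connections in the work of Bai-Pomerleano-Seidel~\cite{BPS}. We do not use the results of these last two papers.

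The sections are arranged as follows. Section~\ref{sec:Zoll} contains the background on Zoll spheres. Section~\ref{sec:negative} relates the negative bundles of iterated geodesics to the tangent bundle of $G$. In Section~\ref{sec:loop} we obtain the congruences from the free loop space, and in Section~\ref{sec:odd} we deduce the odd Chern character. Section~\ref{sec:spectrum} gives the applications to the spectrum.

\section{Zoll spheres and their manifolds of geodesics}\label{sec:Zoll}
We collect here the facts that we need about the manifold of geodesics and about eigenvalue clusters.

In the whole paper $M$ is a smooth manifold homeomorphic to $S^n$, $n\geq 4$, and $m=n-1$. It carries a \emph{Zoll metric}, that is, a smooth Riemannian metric whose unit speed geodesics are all periodic with least period $2\pi$. By~\cite{RW}, any metric on $M$ with only closed geodesics is of this kind after scaling. The subscript $0$ refers to the round sphere. Cohomology has integer coefficients unless otherwise stated, and $\Zt$ is the localization of $\Z$ at the prime $3$.

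\subsection{The manifold of geodesics}
Let $S$ be the unit tangent bundle, let $\gamma_v$ be the geodesic with initial vector $v\in S$, and let $\phi_\tau$ be the geodesic flow. It defines a free action of $\T=\R/2\pi\Z$ on $S$, whose quotient $G$ is a closed manifold of dimension $2m$. We identify vector bundles on $G$ with $\T$-equivariant bundles on $S$. Let $L$ be the line bundle $S\times\C$ with the action $(v,z)\mapsto(\phi_\tau v,e^{i\tau}z)$, and set $\omega=c_1(L)$.

The tangent space of $G$ at $\gamma$ is the space of normal Jacobi fields along $\gamma$. All of them are $2\pi$-periodic. On $TG\otimes\C$ we have the Hermitian form
\begin{equation}\label{eq:h}
 h(Y)=2\int_0^{2\pi}\operatorname{Im}\langle Y',Y\rangle\,ds .
\end{equation}
Up to a constant factor this is the Hermitian form associated with the Wronskian, which is the symplectic form of $G$. It has signature $(m,m)$ and changes sign under conjugation. Let $\xi$ be a maximal positive subbundle. Then $\xi$ is isomorphic to $TG$ with a compatible complex structure, and $\bar\xi$ is a maximal negative subbundle. The Chern classes and the orientation of $G$ are those of $\xi$.

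On the round sphere let $V_0$ be the bundle of parallel normal fields. Then $V_0\oplus L_\R$ is trivial of rank $n+1$, and the fields $e^{is}E$, $E\in V_0\otimes\C$, show that $\xi_0\simeq V_0\otimes L$. Thus
\begin{equation}\label{eq:round}
 \ch(V_0\otimes\C)=n+1-e^{\omega}-e^{-\omega},\qquad \ch\xi_0=(n+1)e^\omega-e^{2\omega}-1 .
\end{equation}
In particular our sign conventions make $\omega$ the hyperplane class of the quadric.

We use two classical results. The first is part of the Bott-Samelson theorem (see~\cite[Chap.~7]{Be}), and the second is the theorem of Weinstein~\cite{We1} and Yang~\cite{Ya}.

\begin{proposition}\label{prop:classical}
1) Every prime closed geodesic of $M$ has Morse index $m$.\smallskip

2) We have $\int_G\omega^m=2$.
\end{proposition}

\subsection{Cohomology}
Set $b=m+1$ if $m$ is odd and $b=m+2$ if $m$ is even.

\begin{lemma}\label{lem:cohomology}
1) $H^*(G)$ is free of rank $b$ and vanishes in odd degrees. For $2j<m$ we have $H^{2j}(G)=\Z\omega^j$.\smallskip

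2) We have $H^*(G;\Zt)=\Zt[\omega]/(\omega^{m+1})\oplus\Zt\,\eta$, where $\eta=0$ if $m$ is odd, while for $m$ even $\eta$ has degree $m$ and satisfies $\omega\eta=0$ and $\eta^2\in\Zt\,\omega^m$.\smallskip

3) For every $k$ we have $\ch_k\xi\in\Q\,\omega^k$.
\end{lemma}
\begin{proof}
As $S$ is $(m-1)$-connected, the classifying map $G\to B\T$ is an isomorphism on homology and cohomology in degrees less than $m$. Poincar\'e duality then gives the degrees greater than $m$. The group $H^m(G)$ is free because $H_{m-1}(G)$ is. Consider the Gysin sequence
\[
 0\to H^{m-2}(G)\xrightarrow{\ \omega\ }H^m(G)\to H^m(S)\to H^{m-1}(G).
\]
For $m$ odd we have $H^m(S)=0$, so $H^m(G)=0$. For $m$ even we have $H^m(S)=\Z$, so $H^m(G)$ has rank $2$. This proves 1).

For $2j>m$ the class $\omega^j$ is twice a generator, by Proposition~\ref{prop:classical} and duality. If $m$ is even, the square of $\omega^{m/2}$ is $2$, a unit of $\Zt$. Hence $\omega^{m/2}$ spans an orthogonal summand of $H^m(G;\Zt)$, and we take for $\eta$ a generator of the complement. Then $\omega\eta$ pairs to zero with $\omega^{m/2-1}$, so it vanishes. This proves 2).

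In 3) only $k=m/2$ needs an argument. The Jacobi fields that vanish at $s=0$ form a Lagrangian subbundle of the pull-back of $TG$ to $S$. Thus $\xi\oplus\C$ pulls back to the pull-back of $TM\otimes\C$. As $H^m(M)=0$, the class $\ch_{m/2}\xi$ pulls back to zero, and the Gysin sequence shows that it is a multiple of $\omega^{m/2}$.
\end{proof}

\subsection{Eigenvalue clusters}
The results on the spectrum that we need are the following.

\begin{proposition}[\cite{We2}, \cite{CdV}, \cite{BG}]\label{prop:clusters}
1) There is $C>0$ such that the spectrum of the Laplacian lies in the union of the intervals of radius $C$ centered at the points $(k+\frac m2)^2$, $k\geq0$.\smallskip

2) For $k$ large, the number $d_k$ of eigenvalues in the $k$'th interval is a polynomial in $k+\frac m2$ with the parity of $m$.\smallskip

3) There is a constant $k_0$ such that $d_k=\int_Ge^{(k+k_0)\omega}\Td(G)$ for $k$ large.
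\end{proposition}

Only Section~\ref{sec:spectrum} depends on this proposition.

\section{Negative bundles of closed geodesics}\label{sec:negative}
This section contains two lemmas, which express Bott's iteration formula~\cite{Bo} as isomorphisms of bundles over $G$.

Let $\cH$ be the Hilbert bundle over $G$ of $2\pi$-periodic complex normal fields of class $H^1$. As an equivariant bundle on $S$, it is acted on by the shift $W(s)\mapsto W(s+\tau)$. Let $R$ be the curvature operator along the geodesic. For $t\in\R$ we define on $\cH$ the Hermitian form
\[
 I_t(W)=\int_0^{2\pi}\big(|W'+itW|^2-\langle RW,W\rangle\big)\,ds ,
\]
which is the index form evaluated on $e^{its}W$. Let $N^t\subset\cH$ be the sum of the negative eigenspaces of the associated Sturm-Liouville operator. The kernel of $I_0$ is $TG\otimes\C$. For $t\notin\Z$ the form $I_t$ is nondegenerate, because all normal Jacobi fields are periodic. Therefore each $N^t$ is a vector bundle, and for $0<t<1$ its isomorphism class does not depend on $t$. We denote this class by $B$. We also have $N^0=N\otimes\C$, where $N$ is the real negative bundle of the prime geodesics. It has rank $m$ by Proposition~\ref{prop:classical}.

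\begin{lemma}\label{lem:B}
We have
\begin{equation}\label{eq:B}
 B\simeq N^0\oplus\bar\xi,\qquad B\otimes L\simeq N^0\oplus\xi\simeq\bar B .
\end{equation}
In particular $B$ has rank $2m$, and
\begin{equation}\label{eq:chB}
 \ch\xi-\ch\bar\xi=(e^\omega-1)\ch B,\qquad c_1(\xi)=m\omega .
\end{equation}
\end{lemma}
\begin{proof}
For $|t|$ small, the eigenspaces with eigenvalues near $0$ form a bundle. The spectral projection identifies it with $TG\otimes\C$, and on it $I_t=th+\operatorname{O}(t^2)$, with $h$ as in~(\ref{eq:h}). Hence $N^t\simeq N^0\oplus\bar\xi$ for small $t>0$, and $N^t\simeq N^0\oplus\xi$ for small $t<0$.

The map $(W,z)\mapsto ze^{is}W$ is an equivariant isomorphism from $\cH\otimes L$ onto $\cH$, and $I_t(e^{is}W)=I_{t+1}(W)$. Thus $N^t\simeq N^{t+1}\otimes L=B\otimes L$ for $-1<t<0$. This gives~(\ref{eq:B}). Taking Chern characters gives the first formula in~(\ref{eq:chB}), and its component of degree $2$ is the second.
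\end{proof}

Next, let $\Lambda=H^1(\T,M)$ be the free loop space, with the action $(\theta\cdot\sigma)(t)=\sigma(t+\theta)$ and the energy $E(\sigma)=\frac1{2\pi}\int|\sigma'|^2$. The critical set of $E$ consists of the constant loops $M$ and of the manifolds
\[
 C_q=\{t\mapsto\gamma_v(qt);\ v\in S\},\qquad q\geq1,
\]
on which $E=q^2$. They are nondegenerate in the sense of Bott. As a $\T$-space, $C_q$ is $S$ with $\theta$ acting by $\phi_{q\theta}$, so bundles on $G$ pull back to equivariant bundles on $C_q$. Let $\chi$ be the character $\theta\mapsto e^{i\theta}$. The pull-back of $L$ to $C_q$ is $\chi^q$.

\begin{lemma}\label{lem:Nq}
The negative bundle $N_q$ of $C_q$ has rank $(2q-1)m$. For $q$ odd we have an equivariant isomorphism of real bundles,
\[
 N_q\simeq N\oplus\bigoplus_{1\leq j<q/2}B\otimes\chi^j .
\]
\end{lemma}
\begin{proof}
Tangential fields do not contribute to $N_q$. A complex normal field of period $2\pi q$ along $\gamma_v$ is uniquely a sum of fields $e^{ijs/q}W_j$, $0\leq j<q$, with $W_j\in\cH$. This decomposition is orthogonal for the index form, which on the $j$'th summand is a positive multiple of $I_{j/q}$. The element $\theta\in\T$ acts by the shift by $q\theta$, so it shifts $W_j$ and multiplies it by $e^{ij\theta}$. Therefore $N_q\otimes\C=\bigoplus_jN^{j/q}\otimes\chi^j$, which has rank $m+2m(q-1)$. Conjugation exchanges the summands $j$ and $q-j$, and this gives the real decomposition for $q$ odd.
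\end{proof}

\section{Invariants from the free loop space}\label{sec:loop}
We denote Borel cohomology by $H_\T^*$, and we let $\ep\in H^2(B\T)$ be the first Chern class of $\chi$. If $Y$ is a $\T$-space, $Y'$ denotes the same space with $\theta$ acting as $3\theta$. For instance $C_q'\simeq C_{3q}$.

\subsection{Equivariant Morse theory}
We start with the cohomology of the critical manifolds.

\begin{lemma}\label{lem:Cq}
We have $H^*_\T(C_q)=H^*(G)[\ep]/(\omega-q\ep)$. In particular this ring vanishes in odd degrees and $H^2_\T(C_q)=\Z\ep$. For $l>m$ the group $H^{2l}_\T(C_q)$ is finite of order $q^b$, and
\begin{equation}\label{eq:stable}
 H^{2l}_\T(C_q;\Zt)=(\Zt/q^{m+1})\,\ep^l\oplus(\Zt/q)\,\eta\,\ep^{l-m/2},
\end{equation}
where the last summand is absent if $m$ is odd.
\end{lemma}
\begin{proof}
The Borel construction of $C_q$ is a circle bundle over $G\times B\T$ with Euler class $\pm(\omega-q\ep)$. As $H^*(G)$ is free, this class is not a zero divisor, and the Gysin sequence gives the first formula. Since $m\geq3$ we have $H^2(G)=\Z\omega$, whence $H^2_\T(C_q)=\Z\ep$.

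For $l>m$, setting $\ep=1$ identifies $H^{2l}_\T(C_q)$ with the cokernel of $q-\omega$ on $H^*(G)$. As $\omega$ is nilpotent, this endomorphism has determinant $q^b$. Formula~(\ref{eq:stable}) follows from part 2) of Lemma~\ref{lem:cohomology}.
\end{proof}

Set $\Lambda_q=\{E\leq q^2\}$ and $\Lambda_q^-=\{E<q^2\}$, so that $\Lambda_0=M$. We use the following standard facts (see~\cite{Hi}, \cite{RW}). The inclusion $\Lambda_{q-1}\subset\Lambda_q^-$ is an isomorphism on $H^*_\T$. Moreover, the pointwise exponential map sends a small disc bundle in $N_q$, relative to the complement of its zero section, into $(\Lambda_q,\Lambda_q^-)$, and it induces an isomorphism on $H_\T^*$. The same holds for $\Lambda'$.

As $C_q$ is simply connected, $N_q$ is orientable. We thus get a Thom class $U_q$ of degree $(2q-1)m$, and
\[
 H^*_\T(\Lambda_q,\Lambda_q^-)=H_\T^*(C_q)\,U_q .
\]
In the same way the cohomology of the pair $(\Lambda_q',\Lambda_q^{-\prime})$ is $H^*_\T(C_{3q})\,U_q'$. By Lemma~\ref{lem:Cq} all these groups lie in degrees congruent to $m$ modulo $2$, and only finitely many $q$ contribute to a given degree. Hence the exact sequence of any triple of sublevel sets breaks into short exact sequences, for both actions. We set
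\[
 A^*=H^*_\T(\Lambda,M),\qquad A'^*=H^*_\T(\Lambda',M).
\]

\subsection{Torsion}
Let $\mu$ be a generator of $H^n(M)$, so that $H^*_\T(M)=\Z[\ep]\oplus\mu\Z[\ep]$. Let $\tau\in A^{m+2}$ and $\tau'\in A'^{m+2}$ be the images of $\mu$ under the connecting maps.

We need the stable splitting of Carlsson-Cohen~\cite{CC}. It states that, with a constant loop as base point, the suspension spectrum of $\Lambda S^n$ is equivalent, as a spectrum with $\T$-action, to that of
\begin{equation}\label{eq:CC}
 \bigvee_{j\geq1}\T_+\wedge_{\Z/j}(S^m)^{\wedge j}.
\end{equation}
We only use the homological form of this result. That form also follows from the description of the chains on $\Lambda S^n$ as the cyclic bar construction of a tensor algebra on one generator of degree $m$ (see~\cite{Go}), which is graded by word length.

\begin{lemma}\label{lem:torsion}
1) For every $i\geq0$ the class $\ep^i\tau$ has infinite order.\smallskip

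2) Let $q$ be a power of $3$ and let $d\leq2qm$. Then the torsion of $A'^d\otimes\Zt$ is annihilated by $3q$.
\end{lemma}
\begin{proof}
A homotopy equivalence $M\to S^n$ induces isomorphisms on the Borel cohomology of loop spaces. By~(\ref{eq:CC}) the reduced groups are therefore
\[
 \tilde H^d_\T(\Lambda)\simeq\bigoplus_{1\leq j\leq d/m}H^{d-jm}(\Z/j;\Z^\pm),\qquad
 \tilde H^d_\T(\Lambda')\simeq\bigoplus_{1\leq j\leq d/m}H^{d-jm}(\Z/3j;\Z^\pm),
\]
where $\Z^\pm$ is the orientation module of $(S^m)^{\wedge j}$. In particular these groups are finite unless $m$ divides $d$.

For either action, the image of the reduced cohomology in $H^*_\T(M)$ is a $\Z[\ep]$-submodule of $\mu\Z[\ep]$. It is concentrated in degrees divisible by $m$, and $m\geq3$, so it is zero. Hence $\mu\Z[\ep]$ injects into $A^*$ and into $A'^*$, which proves 1).

The kernel of $A'^d\to H^d_\T(\Lambda')$ is then torsion free, so the torsion of $A'^d$ injects into that of $\tilde H^d_\T(\Lambda')$. The torsion of the $j$'th summand is annihilated by $3j$. As $j\leq2q$, the power of $3$ dividing $3j$ is at most $3q$. This proves 2).
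\end{proof}

\subsection{Homotopy invariance of the Thom classes}
For $q\geq1$ set $D_q=(2q-1)m+2$. As $D_q<(2q+1)m$, the manifolds $C_i$ with $i>q$ do not contribute in degree $D_q$. Thus
\[
 H^{D_q}_\T(\Lambda,\Lambda_q^-)=H^{D_q}_\T(\Lambda_q,\Lambda_q^-)=\Z\,\ep U_q .
\]
We denote by $u_q$ this generator, as well as its image in $A^{D_q}$.

\begin{lemma}\label{lem:lambda}
There is a nonzero rational number $\lambda_q$ such that
\begin{equation}\label{eq:lambda}
 u_q=\lambda_q\,\ep^{(q-1)m}\tau\qquad\text{in }A^{D_q}\otimes\Q .
\end{equation}
Moreover $|\lambda_q|$ depends only on $n$ and $q$.
\end{lemma}
\begin{proof}
We have the short exact sequence
\[
 0\to\Z u_q\to A^{D_q}\to H_\T^{D_q}(\Lambda_q^-,M)\to0 .
\]
The last group has a filtration whose quotients are the groups $H_\T^{2(q-i)m+2}(C_i)$, $1\leq i<q$. By Lemma~\ref{lem:Cq} it is finite of order $((q-1)!)^b$. So $F=A^{D_q}/\Tors A^{D_q}$ is infinite cyclic, and~(\ref{eq:lambda}) follows from Lemma~\ref{lem:torsion}. The same sequence shows that
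\[
 [F:\Z u_q]=\frac{((q-1)!)^b}{|\Tors A^{D_q}|},\qquad\text{while}\qquad
 |\lambda_q|=\frac{[F:\Z u_q]}{[F:\Z\,\ep^{(q-1)m}\tau]} .
\]
The $\Z[\ep]$-module $A^*$ and its element $\pm\tau$ depend only on the homotopy type of $M$. Therefore so does $|\lambda_q|$.
\end{proof}

\subsection{The third iterate map}
From now on $q=3^r$ with $r\geq2$, and $a=q/3$. Let $J$ be the set of integers $j$ prime to $3$ with $1\leq j<q/2$. It has $(q-a)/2$ elements. By Lemma~\ref{lem:Nq} the complement in $N_q$ of the subbundle fixed by $\Z/3\subset\T$ is $\bigoplus_{j\in J}B\otimes\chi^j$. We denote its Euler class by
\[
 e_q\in H^{2(q-a)m}_\T(C_q).
\]
By Lemmas~\ref{lem:cohomology} and~\ref{lem:Cq} there is a ring homomorphism
\[
 \Theta:H^*_\T(C_q;\Zt)\to\Zt/q^m,\qquad \Theta(\ep)=1,\quad\Theta(\omega)=q,\quad\Theta(\eta)=0 .
\]
Note that $\Theta(e_q)\equiv\prod_{j\in J}j^{2m}\bmod q$. In particular $\Theta(e_q)$ is a unit. Let $e_{q,0}$ be the class $e_q$ of the round sphere. We can now state the main step of the argument.

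\begin{proposition}\label{prop:congruence}
We have $\Theta(e_q)\equiv\Theta(e_{q,0})\bmod q^m/9$.
\end{proposition}
\begin{proof}
There are two maps from the Borel construction of $\Lambda'$ to that of $\Lambda$. The first is induced by the equivariant map $\varphi:\Lambda'\to\Lambda$, $(\varphi\sigma)(t)=\sigma(3t)$. The second, $\kappa$, is induced by the identity of $\Lambda$ and the endomorphism $\theta\mapsto3\theta$ of $\T$. Both are the identity on $M$, so
\begin{equation}\label{eq:pullbacks}
 \varphi^*\ep=\ep,\qquad\kappa^*\ep=3\ep,\qquad\varphi^*\tau=\kappa^*\tau=\tau' .
\end{equation}
The map $\varphi$ multiplies the energy by $9$, so it sends $(\Lambda_a,\Lambda_a^-)$ into $(\Lambda_q,\Lambda_q^-)$. We therefore get two classes in $H^{D_q}_\T(\Lambda',\Lambda_a^{-\prime})$, namely
\[
 x=\varphi^*u_q,\qquad y=\ep^{(q-a)m}\kappa^*u_a .
\]

We first compute their restrictions to $(\Lambda_a',\Lambda_a^{-\prime})$. The map $\varphi$ identifies $C_a'$ with $C_q$. It commutes with the pointwise exponential, and its differential identifies $N_a$ with the subbundle of $N_q$ fixed by $\Z/3$. Hence $\varphi^*U_q=\pm e_qU_a'$, whereas $\kappa^*U_a=U_a'$. Setting $l=(q-a)m+1$, we find that the restrictions of $x$ and $y$ are
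\begin{equation}\label{eq:restrictions}
 \pm\,\ep\,e_q\,U_a'\qquad\text{and}\qquad3\,\ep^{l}\,U_a' .
\end{equation}

On the other hand, (\ref{eq:lambda}) and~(\ref{eq:pullbacks}) show that in $A'^{D_q}\otimes\Q$ we have
\[
 x=\lambda_q\,\ep^{(q-1)m}\tau',\qquad y=3^{(a-1)m}\lambda_a\,\ep^{(q-1)m}\tau' .
\]
Write $|\lambda_q|/(3^{(a-1)m}|\lambda_a|)=\alpha/\beta$ with coprime positive integers $\alpha,\beta$. By Lemma~\ref{lem:lambda} these integers are the same for $M$ and for the round sphere. For a suitable sign, $\beta x\pm\alpha y$ is a torsion element of $A'^{D_q}$. As $D_q\leq2qm$, Lemma~\ref{lem:torsion} shows that it is annihilated by $3q$ after localization at $3$. Since $H^{D_q}_\T(\Lambda',\Lambda_a^{-\prime})$ injects into $A'^{D_q}$, we may then use~(\ref{eq:restrictions}) to get
\[
 3q\,(\beta\,\ep\,e_q\pm3\alpha\,\ep^l)=0\qquad\text{in }H^{2l}_\T(C_q;\Zt).
\]
We have $l>m$, so looking at the first summand in~(\ref{eq:stable}) we obtain
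\[
 \beta\,\Theta(e_q)\equiv\pm3\alpha\mod q^m/3 .
\]

Recall that $\Theta(e_q)$ is a unit and that $9$ divides $q^m/3$. Thus $3$ divides $\beta$, so $\alpha$ is a unit, and then $\beta/3$ is a unit too. It follows that $\Theta(e_q)\equiv\pm3\alpha/\beta\bmod q^m/9$. The same holds for $e_{q,0}$, so $\Theta(e_q)\equiv\pm\Theta(e_{q,0})\bmod q^m/9$. Both classes are sent to $\prod_{j\in J}j^{2m}$ modulo $q$, so the sign is $+$.
\end{proof}

\section{The odd Chern character}\label{sec:odd}
We keep the notation $q=3^r$. Let $W_q$ be the set of odd integers prime to $3$ in the interval $(0,q)$. The following elementary fact is the reason for choosing the prime $3$.

\begin{lemma}\label{lem:sum}
Let $k\geq1$. If $r$ is large enough, then $\sum_{w\in W_q}w^{-2k}\equiv q/3\bmod q$ in $\Zt$.
\end{lemma}
\begin{proof}
The map $w\mapsto q-w$ exchanges parities and preserves $w^{-2k}$ modulo $q$. So twice our sum is the sum of $w^{-2k}$ over the cyclic group $(\Z/q)^\times$, which has order $2q/3$. Let $3^{s-1}$ be the largest power of $3$ dividing $k$, and assume that $r\geq s$. The image of $w\mapsto w^{-2k}$ is the subgroup $1+3^s\Z/q\Z$, and each value is taken $2\cdot3^{s-1}$ times. The sum of the elements of this subgroup is
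\[
 \sum_{0\leq i<q/3^s}(1+3^si)=\frac q{3^s}+q\,\frac{q/3^s-1}2\equiv\frac q{3^s}\mod q .
\]
Hence twice our sum is congruent to $2q/3$.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem}\label{thm:odd}
Let $M$ be homeomorphic to $S^n$, $n\geq4$, and equipped with a Zoll metric. Then, for every odd $k<n-1$, we have
\[
 \ch_k\xi=\frac{n+1-2^k}{k!}\,\omega^k\qquad\text{in }H^{2k}(G;\Q).
\]
\end{theorem}
\begin{proof}
Let $b_1,\ldots,b_{2m}$ be the formal Chern roots of $B$, and set $y_i=b_i+\omega/2$. Since $\bar B\simeq B\otimes L$, the families $(y_i)$ and $(-y_i)$ have the same symmetric functions. The odd elementary symmetric functions of the $y_i$ therefore vanish. Modulo the ideal $(\eta,\omega^m)$ of $H^*(G;\Zt)$ we may then write
\[
 \prod_{i=1}^{2m}(1+2y_i)\equiv\sum_{0\leq2k<m}p_k\,\omega^{2k},\qquad p_k\in\Zt,\quad p_0=1 .
\]
Let $p_{k,0}$ be the corresponding numbers for the round sphere. We claim that
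\begin{equation}\label{eq:claim}
 p_k=p_{k,0}\qquad\text{whenever }2k\leq m-2 .
\end{equation}

In $H^*_\T(C_q;\Zt)$ we have $\omega=q\ep$, so $b_i+j\ep=\frac12(2y_i-w\ep)$ with $w=q-2j$. As $j$ runs through $J$, the integer $w$ runs through $W_q$. Consequently,
\begin{equation}\label{eq:product}
 \Theta(e_q)=\prod_{w\in W_q}\Big(\frac w2\Big)^{2m}\Big(1+\sum_{0<2k<m}p_k\,q^{2k}w^{-2k}\Big).
\end{equation}

Suppose that~(\ref{eq:claim}) fails. Let $k\geq1$ be the first index at which it fails, and set $\delta=p_k-p_{k,0}\neq0$. This number does not depend on $r$. The quotient of a factor in~(\ref{eq:product}) by the corresponding round factor is congruent to $1+\delta q^{2k}w^{-2k}$ modulo $q^{2k+2}$. As $2k+2\leq m$ and $2k+2\leq4k$, we get
\[
 \frac{\Theta(e_q)}{\Theta(e_{q,0})}\equiv1+\delta q^{2k}\sum_{w\in W_q}w^{-2k}\mod q^{2k+2}.
\]
By Proposition~\ref{prop:congruence} the left side is congruent to $1$ modulo $q^{2k+2}/9$. By Lemma~\ref{lem:sum}, for $r$ large the sum on the right is $q/3$ times a unit. It follows that $\delta\equiv0\bmod q/3$ for all large $r$, which is impossible. This proves~(\ref{eq:claim}).

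By Newton's identities, in degrees at most $2(m-2)$ the class $\sum_ie^{y_i}$ is then given, modulo $\eta$, by the same polynomial in $\omega$ as on the round sphere. Now~(\ref{eq:chB}) reads
\[
 \ch\xi-\ch\bar\xi=2\sinh(\omega/2)\sum_{i=1}^{2m}e^{y_i},
\]
and $\omega\eta=0$. Hence in degrees at most $2(m-1)$ the left side is the same polynomial in $\omega$ as on the round sphere. For $k$ odd its component of degree $2k$ is $2\ch_k\xi$, so the theorem follows from~(\ref{eq:round}).
\end{proof}

\section{Invariants from the spectrum}\label{sec:spectrum}
By Lemma~\ref{lem:cohomology} every rational Chern class of $G$ is a multiple of a power of $\omega$. We compare the Chern classes of two Zoll spheres by comparing these multiples.

\subsection{Cluster sizes and Chern classes}
Consider the polynomial
\[
 Q(x)=\int_Ge^{x\omega}\hat A(G).
\]
It has degree $m$, leading coefficient $2/m!$ and the parity of $m$. Since $c_1(\xi)=m\omega$, we have $\Td(G)=e^{m\omega/2}\hat A(G)$, so Proposition~\ref{prop:clusters} gives $d_k=Q(k+\frac m2+k_0)$. The polynomial $Q(x+k_0)$ has the parity of $m$ only if $k_0=0$. Thus
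\begin{equation}\label{eq:dk}
 d_k=Q\Big(k+\frac m2\Big)\qquad\text{for $k$ large.}
\end{equation}

\begin{theorem}\label{thm:hear}
Two Zoll spheres of dimension $n\geq4$ have the same cluster sizes $d_k$ for all large $k$ if, and only if, their manifolds of geodesics have the same rational Chern classes. In that case these manifolds are complex cobordant.
\end{theorem}
\begin{proof}
By~(\ref{eq:dk}) the Chern classes determine the $d_k$ for $k$ large. Conversely, these numbers determine $Q$. As $\hat A(G)$ is a polynomial in $\omega$ and $\int_G\omega^m=2$, the polynomial $Q$ determines $\hat A(G)$. We have
\[
 \log\hat A(G)=-\sum_{j\geq1}\frac{B_{2j}}{2j}\,\ch_{2j}\xi,
\]
and the Bernoulli numbers $B_{2j}$ are nonzero. So all the even components of $\ch\xi$ are determined. Theorem~\ref{thm:odd} gives the odd components below the top degree, and so $c_1,\ldots,c_{m-1}$ are determined. Finally $\int_Gc_m(\xi)$ is the Euler characteristic $b$, so that $c_m(\xi)=\frac b2\omega^m$ for every Zoll metric.

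The last assertion holds because Chern numbers determine the complex cobordism class, by the theorem of Milnor and Novikov.
\end{proof}

Comparison with the round sphere can also be expressed in terms of the bundles of Section~\ref{sec:negative}.

\begin{theorem}\label{thm:equiv}
For a Zoll sphere of dimension $n\geq4$ the following are equivalent:\smallskip

(i) For $k$ large, $d_k$ is the multiplicity of the $k$'th eigenvalue of the round sphere;\smallskip

(ii) $G$ has the rational Chern classes of the quadric;\smallskip

(iii) The negative bundle $N$ satisfies $\omega\cdot\ch\big((N\oplus L_\R)\otimes\C\big)=(n+1)\,\omega$;\smallskip

(iv) The odd components of $\ch(\xi\otimes L^{-1})$ vanish.
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is a special case of Theorem~\ref{thm:hear}. Set
\[
 \Delta=\ch\xi-\big((n+1)e^\omega-e^{2\omega}-1\big)=\sum_{k}\delta_k\,\omega^k,\qquad\bar\Delta=\sum_k(-1)^k\delta_k\,\omega^k .
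\]
Condition (ii) means that $\Delta=0$. By~(\ref{eq:B}) we have $(e^\omega-1)\ch N^0=\ch\xi-e^\omega\ch\bar\xi$. In view of~(\ref{eq:round}), condition (iii) therefore means that $\Delta=e^\omega\bar\Delta$, and condition (iv) means that $e^{-\omega}\Delta$ has no odd components. In particular (ii) implies (iii) and (iv).

Suppose now that $\Delta\neq0$, and let $k$ be the first index with $\delta_k\neq0$. The total Chern class of $\xi$ is that of the quadric multiplied by
\[
 \exp\Big(\sum_j(-1)^{j-1}(j-1)!\,\delta_j\,\omega^j\Big).
\]
As $c_m(\xi)$ does not depend on the metric, we have $k<m$, and so $k$ is even by Theorem~\ref{thm:odd}. If $k\leq m-2$, the same theorem gives $\delta_{k+1}=0$. If $k=m-1$, the invariance of $c_m(\xi)$ and the formula $c_1(\xi)=m\omega$ give $\delta_{k+1}=\frac m{m-1}\delta_k$.

However, (iii) would imply that $\delta_{k+1}=\frac12\delta_k$, and (iv) would imply that $\delta_{k+1}=\delta_k$. Both are incompatible with these values, so each of (iii) and (iv) implies (ii).
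\end{proof}

\subsection{Zoll spheres with a Killing field}
We now combine the above with the following result.

\begin{proposition}[Hattori~\cite{Ha}]\label{prop:Hattori}
Let $X$ be a closed connected almost complex manifold with vanishing first Betti number, and with a nontrivial circle action that preserves the almost complex structure. Assume that $c_1(X)=l_0z$, where $z\in H^2(X;\Z)$ and $l_0$ is a positive integer. Then $\int_Xe^{lz/2}\hat A(X)=0$ for all integers $l$ such that $l\equiv l_0\bmod2$ and $|l|<l_0$.
\end{proposition}

\begin{theorem}\label{thm:Killing}
Let $M$ be a Zoll sphere of dimension $n\geq4$ with a nonzero Killing field. Then, for $k$ large,
\[
 d_k=\frac{(2k+n-1)\,(k+n-2)!}{k!\,(n-1)!},
\]
as on the round sphere. Moreover $G$ has all the rational Chern classes of the quadric, and it is complex cobordant to the quadric.
\end{theorem}
\begin{proof}
The isometry group of $M$ is compact and has positive dimension, so it contains a circle. This circle acts on $G$ and preserves the symplectic form, hence also some compatible almost complex structure. The action on $G$ is nontrivial. Otherwise the generating Killing field would be tangent to every geodesic, and so would vanish.

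The equality $c_1(\xi)=m\omega$ holds over $\Z$, since $H^2(G)$ is free. By Proposition~\ref{prop:Hattori} the polynomial $Q$ vanishes at the $m-1$ points $-\frac m2+j$, $1\leq j\leq m-1$, whose sum is zero. By parity the sum of all $m$ roots of $Q$ is zero as well, so the remaining root is $0$. Therefore
\[
 Q(x)=\frac2{m!}\,x\prod_{j=1}^{m-1}\Big(x+\frac m2-j\Big).
\]
Together with~(\ref{eq:dk}) this gives the formula for $d_k$. The other assertions follow from Theorem~\ref{thm:hear}.
\end{proof}

\begin{remark}
For a general Zoll sphere it remains to decide whether condition (iii) of Theorem~\ref{thm:equiv} holds. The bundle $N$ is the part of $N_q$ on which the isotropy group acts trivially, so it does not enter the Euler classes $e_q$ directly. This is why the method of Section~\ref{sec:loop} gives only the odd half of the Chern character.
\end{remark}

\end{document}
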